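\documentclass[12pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Ginzburg-Landau system near a singular harmonic map: existence, uniqueness and Morse index}
\author{Claude}
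\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Ginzburg-Landau energy for $\R^N$-valued maps on a smooth bounded domain of $\R^N$, $N\ge3$, with Dirichlet data of unit length. We prove that, for small $\eps$, exactly one critical point lies near a given non-degenerate harmonic map with finitely many hedgehog singularities. Uniqueness holds in the energy topology, and the two maps have the same Morse index. The non-degeneracy condition is satisfied for generic boundary data. It follows that in dimensions three and four, for an open and dense set of boundary data, the Ginzburg-Landau minimizer is unique for every small $\eps$. No symmetry is assumed and the number of defects is arbitrary.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N\ge3$, let $\Omega\subset\R^N$ be a smooth bounded domain and let $g\in\X:=C^\infty(\pa\Omega,\Sp)$. For $\eps>0$ and $u\in H^1(\Omega,\R^N)$, set
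\[
\F_\eps[u]=\int_\Omega e_\eps(u)\,dx,\qquad e_\eps(u)=\frac12|\nabla u|^2+\frac1{2\eps^2}W(1-|u|^2).
\]
By a critical point we mean a solution $u\in H^1\cap L^\infty$ of
\begin{equation}\label{GL}
-\Delta u=\lambda_\eps(u)u\ \text{ in }\Omega,\quad u=g\ \text{ on }\pa\Omega,\qquad \lambda_\eps(u):=\eps^{-2}W'(1-|u|^2).
\end{equation}
The potential $W\in C^3((-\infty,1])$ is assumed throughout to satisfy
\begin{equation}\label{W}
W\ge0,\quad W(0)=0,\quad W''(0)>0,\quad (1-t)^2W''(t)\text{ is non-increasing on }[0,1].
\end{equation}
The main example is the standard potential $W(t)=t^2/2$. The value $\eps=0$ will stand for the harmonic map problem into $\Sp$, with $e_0(u)=\frac12|\nabla u|^2$ and $\lambda_0(u)=|\nabla u|^2$. We say that $u_\eps\to u_0$ \emph{in energy} if $u_\eps\rightharpoonup u_0$ in $H^1$ and $\F_\eps[u_\eps]\to\F_0[u_0]$.

Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} ask whether a non-degenerate harmonic map $u_0$ has one and only one critical point of $\F_\eps$ near it, and in which topology. They treat regular maps $u_0$, for which they upgrade convergence in energy to $C^{1,\beta}$ convergence, and they announce existence and uniqueness in a $C^{1,\beta}$ ball \cite[Theorems 1.3 and 1.5]{INSZ}. But the limit must be singular as soon as $g$ has non-zero degree, and the description of defects is a main purpose of the model.

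For $N=2$, existence and uniqueness in the presence of vortices is the subject of the monograph of Pacard and Rivi\`ere \cite{PR}, which builds on \cite{BBH}; the vortex-free case is in \cite{YZ}. For $N\ge3$, the uniqueness results with defects that we know of need special data. They concern entire solutions \cite{MP,Pis}, data with values in a hemisphere \cite{ENS}, or minimizers in the ball with $g(x)=x$. The last problem was recently settled for every $\eps$ in \cite{CLWY} ($N=2$) and \cite{IN26} ($N\ge2$). Here we answer the question of \cite{INSZ} for general domains and data, in the presence of point defects.

Put $h(x)=x/|x|$. A harmonic map $u$, smooth in a punctured neighborhood of $a$, has a \emph{hedgehog singularity} at $a$ if
\[
\min_{Q\in O(N)}\|u(a+r\,\cdot)-Qh\|_{C^1(B_8\setminus B_1)}\to0\quad\text{as }r\to0 .
\]
Let $\Hc(g)$ be the set of harmonic maps $u\in C^\infty(\bar\Omega\setminus S,\Sp)$ with trace $g$, where $S=S(u)\subset\Omega$ is a finite set of hedgehog singularities. For $N=3,4$, every minimizing harmonic map with trace $g$ belongs to $\Hc(g)$; see \cite{SU82,SU83}, together with \cite{BCL} for $N=3$ and \cite{SU84,Nak} for $N=4$.

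The Jacobi operator of $u$ acts on tangent fields $w$ (that is, $w\cdot u=0$) by
\[
L_uw=-\Delta w-|\nabla u|^2w-2(\nabla u:\nabla w)u .
\]
Moving a defect with velocity $-c$ produces the field $c\cdot\nabla u$, which is not in $H^1$ when $N=3,4$. A useful notion of non-degeneracy must take such fields into account.

\begin{definition}\label{def:nd}
A tangent field $w\in C^1(\bar\Omega\setminus S,\R^N)$ is \emph{admissible} if for each $a\in S$ there is $c\in\R^N$ such that
\begin{gather}
w-c\cdot\nabla u=O(|x-a|^{-1/4})\quad\text{as }x\to a,\label{adm1}\\
\lim_{r\to0}\int_{\pa B_r(a)}\big(w\cdot\pa_\nu\pa_lu-\pa_\nu w\cdot\pa_lu\big)=0,\qquad 1\le l\le N.\label{adm2}
\end{gather}
Let $\K(u)$ be the space of admissible $w$ with $L_uw=0$ in $\Omega\setminus S$ and $w=0$ on $\pa\Omega$. We call $u$ \emph{non-degenerate} if $\K(u)=\{0\}$.

Let $\T(u)$ be the space of tangent fields $\varphi\in C^\infty(\bar\Omega\setminus S)$ which vanish on $\pa\Omega$ and have the form $c_a\cdot\nabla u$ near each $a\in S$. The \emph{index} $\ind u$ is the supremum of the dimensions of the subspaces of $\T(u)$ on which $\int_\Omega L_u\varphi\cdot\varphi$ is negative definite.
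\end{definition}

Condition \eqref{adm2} says that, to first order, no force acts on the defect. The exponent $1/4$ is only a convenient choice. If $S=\emptyset$ or $N\ge5$, then $\K(u)\subset H^1_0$, so the injectivity condition of \cite[Theorem 1.5]{INSZ} implies non-degeneracy.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\ge3$ and let $u_0\in\Hc(g)$ be non-degenerate. There exist $\eps_0,\delta_0>0$ such that, for each $\eps\in(0,\eps_0)$, exactly one critical point $u_\eps$ satisfies
\begin{equation}\label{nbhd}
\|u_\eps-u_0\|_{L^2(\Omega)}\le\delta_0,\qquad \F_\eps[u_\eps]\le\F_0[u_0]+\delta_0 .
\end{equation}
Moreover, $u_\eps\to u_0$ in energy, the second variation of $\F_\eps$ at $u_\eps$ has trivial kernel in $H^1_0$, and the Morse index of $u_\eps$ equals $\ind u_0$.
\end{theorem}

The second result needs no non-degeneracy. It carries the gradient and Laplacian bounds of \cite{INSZ} across the singular set. Let $V(x)=f(|x|)h(x)$ be the entire radial vortex, recalled in Section \ref{sec:mon}.

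\begin{theorem}\label{thm:core}
Let $N\ge3$, and let critical points $u_\eps$ converge in energy to $u_0\in\Hc(g)$, where $S(u_0)=\{a_1,\dots,a_k\}$, $k\ge1$. For small $\eps$, the map $u_\eps$ has exactly $k$ zeros $p_{\eps,i}$, and $p_{\eps,i}\to a_i$. There are $Q_{\eps,i}\in O(N)$ with $Q_{\eps,i}u_\eps(p_{\eps,i}+\eps\,\cdot)\to V$ in $C^2_{\rm loc}(\R^N)$, and
\[
|\nabla u_\eps(x)|^2+|\Delta u_\eps(x)|\le C\big(\eps+\min_i|x-p_{\eps,i}|\big)^{-2}\quad\text{in }\Omega,
\]
with $C$ independent of $\eps$.
\end{theorem}

The hypothesis of Theorem \ref{thm:main} is generic, and this leads to a global uniqueness statement.

\begin{theorem}\label{thm:gen}
\begin{enumerate}[(i)]
\item Let $N\ge3$. For $g$ in a residual subset of $\X$, every element of $\Hc(g)$ is non-degenerate.
\item Let $N\in\{3,4\}$. For each $g$ in an open and dense subset of $\X$ there is $\eps_0>0$ such that, for all $\eps\in(0,\eps_0)$, $\F_\eps$ has exactly one minimizer with trace $g$. This minimizer is strictly stable.
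\end{enumerate}
\end{theorem}

For minimizing harmonic maps from $B^3$ to $\mathbb S^2$, density of the data with a unique minimizer goes back to Almgren and Lieb \cite{AL}, and stability of singularities to Hardt and Lin \cite{HL}. Part (i) is an analogue of White's bumpy metric theorem \cite{Wh}. It is close in spirit to recent work of Li \cite{Li} on isolated singularities under generic boundary data, which uses Fredholm theory in weighted spaces. We prove (i) directly, in the form required by Theorem \ref{thm:main}. In (ii), one set of data serves for all small $\eps$.

\begin{remark}
Assumption \eqref{W} excludes the super-quadratic potentials allowed in \cite{INSZ}. We also do not treat other tangent maps or singular sets of positive dimension.
\end{remark}

We comment on the proofs. Mironescu \cite{Mir} classified entire solutions by dividing them by the radial profile, and Millot and Pisante \cite{MP,Pis} extended this to $N\ge3$. We use their identity at finite scales, to show that a solution close to $h$ on one annulus is close to a vortex at every smaller scale. To compare two such solutions, we translate them so that their zeros coincide. Their difference then obeys a weighted estimate, uniformly in $\eps$, which we prove by the blow-up method familiar from gluing theory (compare \cite{PR}). The translation produces the pole in \eqref{adm1}, and conservation of stress produces \eqref{adm2}. The outcome is one compactness statement, Proposition \ref{prop:lin}, from which we derive existence, uniqueness, the index formula and genericity.

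Section \ref{sec:mon} contains the monotonicity formula and Section \ref{sec:str} the proof of Theorem \ref{thm:core}. The linear theory is in Section \ref{sec:lin}. Theorems \ref{thm:main} and \ref{thm:gen} are proved in Sections \ref{sec:ex} and \ref{sec:gen}. The Appendix collects estimates away from the defects and facts on Jacobi fields.

\section{Monotonicity formula}\label{sec:mon}

We first fix some conventions. Two results of \cite{INSZ} will be used.
\begin{itemize}
\item[(F1)] \cite[Theorem 1.1]{INSZ} Since $W\ge0=W(0)$, every critical point satisfies $|u|\le1$.
\item[(F2)] \cite[Proposition 5.1]{INSZ} Let critical points $u_\eps$ converge in energy to a stationary harmonic map $u_0$ which is continuous near a compact set $K\subset\bar\Omega$. Then $\Delta u_\eps$ is bounded on $K$ and $u_\eps$ is bounded in $C^{1,1/2}(K)$. In particular $u_\eps\to u_0$ in $C^1(K)$.
\end{itemize}
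Minimizers satisfy $|u|\le1$ by truncation. So we may modify $W$ on $(-\infty,0)$, and we do so by extending $(1-t)^2W''(t)$ affinely, with $W\in C^3$. Then $(1-t)^2W''(t)$ is non-negative and non-increasing on all of $(-\infty,1]$, and $W'(t)/t\ge c>0$ on $[-3,1]$.

For $\eps>0$, an \emph{$\eps$-solution} in an open set is a solution of $-\Delta u=\lambda_\eps(u)u$ with $|u|\le2$; it is of class $C^3$. A \emph{$0$-solution} is a stationary harmonic map which is smooth off a finite set. In both cases the tensor $T(u)=e_\eps(u)I-(\pa_iu\cdot\pa_ju)$ is divergence-free. Hence, for spheres avoiding the singular points,
\begin{equation}\label{poh}
\int_{\pa B_r}T(u)\nu=0,\qquad (N-2)\int_{B_r}e_\eps(u)\le r\int_{\pa B_r}\big(e_\eps(u)-|\pa_ru|^2\big).
\end{equation}
Conversely, a harmonic map in a punctured ball with $|\nabla u|\le C/|x|$ and $\int_{\pa B_r}T(u)\nu=0$ is stationary. At a hedgehog singularity this flux is independent of $r$ and is $o(r^{N-3})$. Thus the elements of $\Hc(g)$ are $0$-solutions.

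Given maps $u,v$, write $\bar u=(u+v)/2$ and $\bar\lambda=(\lambda_\eps(u)+\lambda_\eps(v))/2$, and put
\[
L_{u,v}w=\begin{cases}-\Delta w-\bar\lambda w+2\eps^{-2}b\,(\bar u\cdot w)\bar u,&\eps>0,\\
-\Delta w-\bar\lambda w-2(\nabla\bar u:\nabla w)\bar u,&\eps=0,\end{cases}
\]
where $b=\int_0^1W''(1-s|u|^2-(1-s)|v|^2)\,ds$. For $\eps=0$ we only apply this operator to fields with $\bar u\cdot w=0$. If $u$ and $v$ both solve $-\Delta u=\lambda_\eps(u)u+Mu$ for a matrix field $M$, then $L_{u,v}(u-v)=M(u-v)$. The linearized operator is $L_u=L_{u,u}$, and $L_u\pa_lu=0$ for $\eps$-solutions.

By \cite{ODE} there is an increasing solution of
\[
f''+\frac{N-1}rf'-\frac{N-1}{r^2}f=-W'(1-f^2)f,\qquad f(0)=0,\quad f(\infty)=1 .
\]
Since $(r^{N+1}(f/r)')'=-r^NW'(1-f^2)f<0$, the quotient $f/r$ is decreasing, and $f'(0)>0$. Set $f_\eps(r)=f(r/\eps)$, $f_0=1$ and $V_\eps=f_\eps(|x|)h$, so that $V=V_1$. Then $V_\eps$ is an $\eps$-solution in $\R^N$ and $|\nabla V_\eps|\le C/(|x|+\eps)$. By Lemma \ref{lem:ell}, $V_\eps\to h$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$ and $1-f_\eps^2=O(\eps^2)$ locally uniformly there.

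Define
\[
\beta(r,p)=\frac{r^2f_\eps^2}{\eps^2}W''(1-pf_\eps^2),\qquad G(r,q)=\int_1^q(q-p)\beta(r,p)\,dp .
\]
For $p>0$, the function $\eps^2p^2\beta$ is the product of $(r/f_\eps)^2$ and $(pf_\eps^2)^2W''(1-pf_\eps^2)$. Both factors are non-negative and non-decreasing in $r$. Hence
\begin{equation}\label{sign}
\pa_r\beta\ge0,\qquad\pa_rG\ge0 .
\end{equation}
The next statement is our version of the identity of \cite{Mir,MP,Pis}.

\begin{proposition}\label{prop:mon}
Let $\eps>0$, let $u$ be an $\eps$-solution near $\bar B_R$ with $u(0)=0$, and let $v=u/f_\eps$. Set
\[
H(r)=\int_{\Sp}\Big(|\nabla_\theta v|^2-(N-1)|v|^2-|r\pa_rv|^2+G(r,|v|^2)\Big)(r\theta)\,d\theta .
\]
Then $2(N-2)\int_{B_R}|x|^{2-N}|\pa_rv|^2\,dx\le H(R)$.
\end{proposition}

\begin{proof}
With $s=\log r$, the equations for $u$ and $f_\eps$ give
\begin{equation}\label{veq}
v_{ss}+\Big(N-2+\frac{2rf_\eps'}{f_\eps}\Big)v_s+\Delta_\theta v+(N-1)v=\pa_qG(r,|v|^2)\,v .
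\end{equation}
Multiply by $2v_s$, integrate over $\Sp$ and use \eqref{sign}:
\[
\frac{dH}{ds}=2\Big(N-2+\frac{2rf_\eps'}{f_\eps}\Big)\int_{\Sp}|v_s|^2+\int_{\Sp}r\,\pa_rG\ge2(N-2)\int_{\Sp}|v_s|^2 .
\]
As $r\to0$, we have $v_s\to0$ and $G\to0$, while $v(r\,\cdot)$ converges in $C^1(\Sp)$ to a linear map. Linear functions are eigenfunctions of $-\Delta_\theta$ with eigenvalue $N-1$, so $H(0^+)=0$. Integration in $s$ concludes the proof.
\end{proof}

The linearized identity gives the form of non-degeneracy of $V$ that we need. See \cite{IN24} for the related stability of the vortex in a ball.

\begin{lemma}\label{lem:V}
If $L_Vz=0$ in $\R^N$ (with $\eps=1$), $z(0)=0$ and $|z|\le C(1+|x|)^{-1/4}$, then $z=0$.
\end{lemma}

\begin{proof}
The field $\psi=z/f$ satisfies \eqref{veq} with right-hand side $2\beta(r,1)(\theta\cdot\psi)\theta$. As above,
\[
\tilde H=\int_{\Sp}\Big(|\nabla_\theta\psi|^2-(N-1)|\psi|^2-|\psi_s|^2+2\beta(r,1)(\theta\cdot\psi)^2\Big)
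\]
satisfies $d\tilde H/ds\ge2(N-2)\int|\psi_s|^2$ and tends to $0$ as $r\to0$. After rescaling, Lemma \ref{lem:ell}(b) gives $r|\nabla z|+r^2|V\cdot z|\le Cr^{-1/4}$ for large $r$. Since $\beta(r,1)=O(r^2)$, $\tilde H$ also tends to $0$ as $r\to\infty$. Thus $\psi_s=0$, and the decay of $z$ forces $\psi=0$.
\end{proof}

\section{Structure of the defects}\label{sec:str}

In this section we show that closeness to $h$ on a single annulus propagates to all smaller scales. Write $\omega(x)=|x|+\eps$.

\begin{definition}
Let $\eps\ge0$. An $\eps$-solution $u$ is a \emph{$\delta$-vortex in $B_R(p)$} if $u(p)=0$ when $\eps>0$, and if for each $r\in(0,R)$ there is $Q\in O(N)$ with
\begin{equation}\label{good}
|u(p+\cdot)-QV_\eps|+\omega\,|\nabla(u(p+\cdot)-QV_\eps)|\le\delta\quad\text{on }\{r/2\le|x|\le r\}.
\end{equation}
\end{definition}

The rotation may depend on $r$. However, rotations on overlapping annuli agree in the limit $\delta\to0$. Together with elliptic estimates, this gives:
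\begin{itemize}
\item[(C)] Let $u_j$ be $\delta_j$-vortices in $B_{R_j}(0)$, with $\delta_j\to0$, $R_j\to\infty$ and $\eps_j\to\eps_*<\infty$. Then a subsequence converges to some $QV_{\eps_*}$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$, and in $C^2_{\rm loc}(\R^N)$ if $\eps_*>0$.
\end{itemize}

\begin{proposition}\label{prop:str}
For each $\delta>0$ there is $\eta>0$ with the following property. Let $0\le\eps\le\eta$ and let $u$ be an $\eps$-solution in $B_8$, with only hedgehog singularities if $\eps=0$. If $\|u-h\|_{C^1(B_8\setminus B_1)}\le\eta$, then $u$ is a $\delta$-vortex in $B_6(p)$ for some $p$ with $|p|\le\delta$.
\end{proposition}

\begin{proof}
We may take $\delta\le1/4$ so small that Lemma \ref{lem:h}(c) applies below. Suppose that $u_j$ are counterexamples with $\eta_j\to0$.

\medskip\noindent{\it Step 1: If $\eps_j\to0$ and $\eps_j$-solutions $u_j$ converge to $h$ in $C^1(B_8\setminus B_1)$, then they converge in energy in $B_7$ and in $C^1_{\rm loc}(B_8\setminus\{0\})$.}
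By Lemma \ref{lem:ell}(a), the potential term tends to $0$ on $\pa B_7$. So \eqref{poh} gives
\[
\limsup_j\int_{B_7}e_{\eps_j}(u_j)\le\frac7{N-2}\int_{\pa B_7}e_0(h)=\int_{B_7}e_0(h).
\]
Any weak limit is $\Sp$-valued and equals $h$ on $\pa B_7$. Since $h$ is the unique minimizer for its boundary values \cite{BCL,Lin}, $u_j\to h$ in energy. Lemma \ref{lem:reg} gives the $C^1$ convergence.

\medskip\noindent{\it Step 2: Choice of the center.}
As $u_j/|u_j|$ has degree one on $\pa B_7$, $u_j$ has a zero $p_j$, or a singular point $p_j$ if $\eps_j=0$. By Step 1, $p_j\to0$. We translate so that $p_j=0$ and put $v_j=u_j/f_{\eps_j}$. We claim that
\begin{equation}\label{rad}
\int_{B_7}|x|^{2-N}|\pa_rv_j|^2\to0 .
\end{equation}
Suppose $\eps_j>0$. Near $\pa B_7$ we have $v_j\to h$ in $C^1$ and $|v_j|^2-1=O(\eps_j^2)$, whence $G=O(\eps_j^2)$. So $H(7)\to0$, and Proposition \ref{prop:mon} gives \eqref{rad}. If $\eps_j=0$, the usual monotonicity formula identifies the integral with $\Theta_j(7)-\Theta_j(0^+)$, where $\Theta_j(r)=r^{2-N}\int_{B_r}e_0(u_j)$. Here $\Theta_j(0^+)$ is the density of $h$, and $\Theta_j(7)$ tends to it by Step 1.

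\medskip\noindent{\it Step 3: Conclusion.}
Call $r\in(0,6)$ bad if \eqref{good} fails for every $Q$. Let $r_j>0$ be the supremum of the bad radii. By Step 1, $r_j\to0$. Along a subsequence, one of two cases occurs.

{\it Case 1: $\eps_j/r_j\to0$.} The maps $\tilde u_j=u_j(r_j\,\cdot)$ satisfy \eqref{good} for $1<r<6/r_j$. By Lemma \ref{lem:ell}, a subsequence converges in $C^1_{\rm loc}(\{|x|>1/2\})$ to a harmonic map. The limit is $0$-homogeneous by \eqref{rad}, which is scale invariant. It has zero stress flux by \eqref{poh}, and it is $\delta$-close in $C^1(\Sp)$ to an isometry. By Lemma \ref{lem:h}(c) it equals some $Qh$. Step 1, applied to $Q^{-1}\tilde u_j$, extends the convergence to $B_8\setminus\{0\}$. Thus $[r_j/2,r_j]$ contains no bad radius for large $j$, which is absurd.

{\it Case 2: $r_j\le C\eps_j$.} A subsequence of $u_j(\eps_j\,\cdot)$ converges in $C^2_{\rm loc}(\R^N)$ to a $1$-solution $U$ with $U(0)=0$. By \eqref{rad}, $U/f$ is $0$-homogeneous. Letting $r\to0$, we find $U=f(r)A\theta$ for a matrix $A$. As radii above $C\eps_j$ are not bad, $A\ne0$. The equations for $U$ and $f$ give $W'(1-f^2|A\theta|^2)=W'(1-f^2)$ whenever $A\theta\ne0$. Letting $r\to\infty$ gives $|A\theta|=1$ for these $\theta$, so $A\in O(N)$. Thus $U=AV$, and $(0,C\eps_j]$ contains no bad radius for large $j$. This is again absurd.
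\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Away from $S(u_0)$ we use (F2). Given $\delta$, choose $\rho$ so small that $u_0(a_i+\rho\,\cdot)$ is $\eta/2$-close to a rotation of $h$ on $B_8\setminus B_1$. By (F2) and Proposition \ref{prop:str}, for small $\eps$ the map $u_\eps$ is a $\delta$-vortex in a ball $B_{6\rho}(p_{\eps,i})$.

By (C), $u_\eps(p_{\eps,i}+\eps\,\cdot)$ is as close as we wish to $O(N)V$ in $C^2_{\rm loc}$ once $\delta$ and $\eps/\rho$ are small. Since $\nabla V(0)$ is invertible and $|u_\eps(p_{\eps,i}+\cdot)|\ge f_\eps-\delta$, the center is then the only zero in the ball. In particular it does not depend on $\delta$, and the convergence statement follows. The gradient bound follows from \eqref{good}. The Laplacian bound follows from \eqref{GL} where $|x-p_{\eps,i}|\le C\eps$, and from the rescaled Lemma \ref{lem:ell}(a) elsewhere.
\end{proof}

\section{Uniform linear estimates}\label{sec:lin}

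The goal of this section is Proposition \ref{prop:lin}, which produces an admissible Jacobi field from any failure of uniqueness or invertibility. It rests on an estimate for two vortices with a common center. Write $[z]=\sup_{B_R}\omega^{1/4}|z|$.

\begin{lemma}\label{lem:wt}
There exist $0<\delta_*<\min\{1/4,f'(0)\}$ and $\Lambda_*>1$ such that the following holds. Let $u,v$ be $\delta_*$-vortices in $B_R(0)$ with the same $\eps\ge0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $z=u-v$ and $F=0$;
\item $u=v$, $L_uz=F$ and $[z]<\infty$, with $z(0)=0$ if $\eps>0$. (If $\eps=0$, the equation is only required away from $0$.)
\end{enumerate}
Then
\[
\sup_{\{\omega\le R/\Lambda_*\}}\omega^{1/4}|z|\le\tfrac12[z]+\Lambda_*\sup_{B_R}\omega^{9/4}|F| .
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails at points $x_j$, for $\delta_*=1/j$ and $\Lambda_*=j$. Rescale so that $|x_j|+\eps_j=1$; then $R_j\ge j$. Divide $z_j$ and $F_j$ by $\gamma_j=[z_j]$, so that
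\[
|z_j|\le\omega^{-1/4},\qquad|z_j(x_j)|\ge\tfrac12,\qquad|F_j|\le j^{-1}\omega^{-9/4}.
\]
By (C), we may assume $\eps_j\to\eps_*$, $u_j\to QV_{\eps_*}$ and $v_j\to Q'V_{\eps_*}$. In case (a), $\gamma_j\le2|u_j-v_j|(x_j)\le8$. Hence $(Q-Q')V_{\eps_*}$ vanishes at infinity. So $Q=Q'$ in both cases.

We have $L_{u_j,v_j}z_j=F_j$. If $\eps_*>0$, a subsequence of $z_j$ converges in $C^1_{\rm loc}(\R^N)$ to some $z\ne0$ with $L_{QV_{\eps_*}}z=0$ and $z(0)=0$. This contradicts Lemma \ref{lem:V}. If $\eps_*=0$, then $|x_j|\to1$. Lemma \ref{lem:ell}(c) yields a non-zero Jacobi field of $Qh$ on $\R^N\setminus\{0\}$ bounded by $|x|^{-1/4}$. This contradicts Lemma \ref{lem:h}(a).
\end{proof}

Now fix $u_0\in\Hc(g)$, possibly degenerate, with singular points $a_1,\dots,a_k$. For small $\rho>0$ the balls $\bar B_{12\rho}(a_i)$ are disjoint and contained in $\Omega$. Put
\[
D=\Omega\setminus\bigcup_i\bar B_\rho(a_i),\qquad d(u)=\|u-u_0\|_{C^1(\bar D)} .
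\]
For the existence proof we need the perturbed system
\begin{equation}\label{pert}
-\Delta u=\lambda_\eps(u)u+Mu\ \text{ in }\Omega,\qquad u|_{\pa\Omega}\in\X .
\end{equation}
Here $M$ is a bounded matrix field which vanishes on the balls $B_{8\rho}(a_i)$, and $M=0$ if $\eps=0$. Solutions are understood to be bounded. If $d(u)\le1/2$, the maximum principle in $B_\rho(a_i)$ gives $|u|\le2$.

By Proposition \ref{prop:str}, for each sufficiently small $\rho$ there is $\eta_0\in(0,1/2]$ with the following property. If $u$ solves \eqref{pert} with $0<\eps\le\eta_0$, or if $u\in\Hc(g')$ for some $g'\in\X$, then $d(u)\le\eta_0$ implies that
\begin{equation}\label{conf}
u\text{ is a $\delta_*$-vortex in }B_{6\rho}(p_i)\text{ for some }p_i\in\bar B_{\rho/4}(a_i),\qquad 1\le i\le k .
\end{equation}
We call \emph{$\eps$-configuration} any solution of \eqref{pert} satisfying $d(u)\le\eta_0$ and \eqref{conf}. Definition \ref{def:nd} applies verbatim to $0$-configurations, with $S=\{p_1,\dots,p_k\}$.

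A sequence of $\eps_j$-configurations is \emph{tame} if $0\le\eps_j\to0$, the traces converge in $\X$, and $M_j=m_jI+o(1)$ in $L^\infty$ for uniformly bounded scalar functions $m_j$.

\begin{lemma}\label{lem:cpt}
A tame sequence has a subsequence which converges to a $0$-configuration $u$ in $C^1_{\rm loc}(\bar\Omega\setminus S(u))$, with convergence of the centers. Two $0$-configurations which agree on $D$ are equal.
\end{lemma}

\begin{proof}
Extract convergent centers. On compact sets avoiding their limits, the gradients are bounded and $|u_j|\ge1/2$ for large $j$. So Lemma \ref{lem:ell} applies. Both \eqref{good} and the vanishing of the stress flux pass to the limit. The last assertion holds because smooth harmonic maps into $\Sp$ are real-analytic.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $(u_j)$ and $(v_j)$ be tame sequences with the same $\eps_j$ and $M_j$, both converging in $C^1(\bar D)$ to a $0$-configuration $u$. Let $w_j\not\equiv0$ be of one of the following types.
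\begin{itemize}
\item[(D)] $w_j=u_j-v_j$ and $\|w_j\|_{C^2(\pa\Omega)}\le C\|w_j\|_{L^\infty(\pa\Omega)}$.
\item[(L)] $\eps_j>0$, $u_j=v_j$, $w_j\in H^1_0$ and $L_{u_j}w_j=M_j'w_j+\mu_jw_j$. Here $\mu_j\to\mu\in\R$, and $M_j'=m_jI+o(1)$ vanishes on the balls $B_{8\rho}(a_i)$.
\item[(K)] $\eps_j=0$, $u_j=v_j$ and $w_j\in\K(u_j)$.
\end{itemize}
Set $\mu_j=\mu=0$ for (D) and (K). Then there are $\gamma_j>0$ such that, along a subsequence, $w_j/\gamma_j$ converges in $C^1_{\rm loc}(\bar\Omega\setminus S(u))$ to an admissible field $w\not\equiv0$ with $L_uw=\mu w$. For (L) and (K) the convergence also holds in $L^2(\Omega)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cpt}, $u_j,v_j\to u$ in $C^1_{\rm loc}(\bar\Omega\setminus S(u))$, and the centers converge.

\medskip\noindent{\it Step 1: Normalization.}
Fix one defect and omit its label. Let $p_j,q_j\to p$ be the centers of $u_j,v_j$. We define $c_j\in\R^N$ and a field $z_j$ on $B_{6\rho}(0)$.

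For (D), let $c_j=q_j-p_j$ and $z_j=u_j(p_j+\cdot)-v_j(q_j+\cdot)$. For $|x|>|c_j|$,
\begin{equation}\label{decD}
w_j(p_j+x)=z_j(x)+c_j\cdot\int_0^1\nabla v_j(p_j+x+sc_j)\,ds .
\end{equation}
For (L) and (K), define $z_j$ by
\begin{equation}\label{decL}
w_j(p_j+x)=z_j(x)+c_j\cdot\nabla u_j(p_j+x).
\end{equation}
For (K), $c_j$ is given by \eqref{adm1}. For (L), it is chosen so that $z_j(0)=0$; this is possible because $\delta_*<f'(0)$ makes $\nabla u_j(p_j)$ invertible. In all cases Lemma \ref{lem:wt} applies to $z_j$, with $R=6\rho$ and $F=\mu_jw_j(p_j+\cdot)$. Set
\[
\gamma_j=\sup_D|w_j|+\sum_{\rm defects}\big(|c_j|+[z_j]\big)\in(0,\infty).
\]
By \eqref{decD} and \eqref{decL}, $w_j/\gamma_j$ is locally bounded in $\bar\Omega\setminus S(u)$. By Lemma \ref{lem:ell}, a subsequence converges in $C^1_{\rm loc}$ to a tangent field $w$ with $L_uw=\mu w$. We may assume $c_j/\gamma_j\to c$. Then $|w-c\cdot\nabla u|\le|x-p|^{-1/4}$ near $p$, which is \eqref{adm1}. For (L) and (K) we also have
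\begin{equation}\label{pole}
|w_j(p_j+x)|\le C\gamma_j/\omega(x)\quad\text{in }B_{6\rho}.
\end{equation}
Since $N\ge3$, this gives convergence in $L^2$.

\medskip\noindent{\it Step 2: $w\not\equiv0$.}
Suppose that $w=0$. By \eqref{good}, $|x||c\cdot\nabla u(p+x)|\ge\frac34|c|$ when $x\perp c$. Hence $c=0$ at each defect, and $z_j/\gamma_j\to0$ uniformly where $\omega\ge6\rho/\Lambda_*$. By \eqref{pole} and local convergence, $\sup\omega^{9/4}|F|=o(\gamma_j)$. Lemma \ref{lem:wt} now gives $[z_j]\le\frac12[z_j]+o(\gamma_j)$. So every term in the definition of $\gamma_j$ is $o(\gamma_j)$, which is impossible.

\medskip\noindent{\it Step 3: Proof of \eqref{adm2}.}
Fix a small ball $B=B_r(p)$. For a map $U$ and a field $\varphi$, let
\[
\Phi_l(U,\varphi)=\int_{\pa B}\big((\nabla U:\nabla\varphi)\nu_l-\pa_\nu U\cdot\pa_l\varphi-\pa_\nu\varphi\cdot\pa_lU\big).
\]
The function $\sum_i(\nu_l\pa_i-\nu_i\pa_l)(\pa_iU\cdot\varphi)$ has zero integral over $\pa B$. Therefore
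\begin{equation}\label{flux}
\int_{\pa B}\big(\varphi\cdot\pa_\nu\pa_lU-\pa_\nu\varphi\cdot\pa_lU\big)=\Phi_l(U,\varphi)+\int_{\pa B}\nu_l\,\varphi\cdot\Delta U .
\end{equation}
As $w\cdot\Delta u=0$, we must show that $\Phi_l(u,w)\to0$ as $r\to0$.

For (D), subtract the first identity in \eqref{poh} for $v_j$ from the one for $u_j$. By Lemma \ref{lem:ell}(a,b), the potential terms on $\pa B$ differ by at most $C|\bar u_j\cdot w_j|\le C\eps_j^2\gamma_j$. Hence $\Phi_l(\bar u_j,w_j)=o(\gamma_j)$, and $\Phi_l(u,w)=0$.

For (L), use Green's formula and $L_{u_j}\pa_lu_j=0$ in $B$. The left side of \eqref{flux} for $(u_j,w_j)$ equals $\mu_j\int_Bw_j\cdot\pa_lu_j$, which is $O(\gamma_jr^{N-2})$ by \eqref{pole}. On $\pa B$ we have $w_j\cdot\Delta u_j=O(\eps_j^2\gamma_j)$. Hence $|\Phi_l(u,w)|\le Cr^{N-2}$.

For (K), the left side of \eqref{flux} is the flux of a field which is divergence-free in $B\setminus\{p_j\}$. It vanishes by \eqref{adm2} for $w_j$. So $\Phi_l(u_j,w_j)=0$, and $\Phi_l(u,w)=0$.
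\end{proof}

\section{Existence, uniqueness and Morse index}\label{sec:ex}

We prove Theorem \ref{thm:main} by inserting local minimizers into $u_0$ and then removing the error by continuation. Two standard facts are needed. First, minimizers of $\F_\eps$ with fixed trace subconverge in energy to a minimizing harmonic map, because $\min\F_\eps\le\min\F_0$. The second is the compactness and regularity theory of \cite{SU82,SU83,Luc}:
\begin{itemize}
\item[(F3)] If $g_j\to g$ in $\X$, then minimizing harmonic maps with traces $g_j$ subconverge to a minimizer with trace $g$. The convergence holds in $H^1$, and in $C^1$ on compact subsets of $\bar\Omega$ avoiding the singular set of the limit.
\end{itemize}

\begin{lemma}\label{lem:loc}
Let $a$ be a hedgehog singularity of $u_0$. For all small $R$, the minimizers of $\F_\eps$ in $B_R(a)$ with boundary values $u_0$ converge to $u_0$ in $C^1_{\rm loc}(\bar B_R(a)\setminus\{a\})$ as $\eps\to0$.
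\end{lemma}

\begin{proof}
By (F2), it suffices to show that $u_0$ is the only possible limit in energy. Suppose that there are other limits for radii $R_j\to0$. Rescale to $B_1$, and call $u_j$ the rescaling of $u_0$ and $v_j\ne u_j$ that of the other limit. After a rotation and along a subsequence, $u_j\to h$ smoothly away from $0$. By (F3) and the unique minimality of $h$, $v_j\to h$ in $C^1_{\rm loc}(\bar B_1\setminus\{0\})$.

Apply Section \ref{sec:lin} to the map $h$ on $B_1$. For large $j$, $u_j$ is a $0$-configuration. So is $v_j$: by (F2), the Ginzburg-Landau minimizers converging to it are configurations, and Lemma \ref{lem:cpt} applies. Since $u_j=v_j$ on $\pa B_1$, Proposition \ref{prop:lin}(D) gives a non-zero element of $\K(h)$. This contradicts Lemma \ref{lem:h}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\rho$ so small that Lemma \ref{lem:loc} holds at each $a_i$ with $R=12\rho$. Let $U_\eps$ be a corresponding minimizer on the union of the balls $B_{12\rho}(a_i)$.

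\medskip\noindent{\it Step 1: An approximate solution.}
Let $\chi$ be a cut-off function equal to $1$ on the balls $B_{9\rho}(a_i)$ and supported in the balls $B_{10\rho}(a_i)$. With $\Pi(y)=y/|y|$, define
\[
\Psi(x,y)=\big(\chi|y|+1-\chi\big)\,\Pi\big(\chi\Pi(y)+(1-\chi)u_0\big).
\]
Let $\tilde u_\eps$ be $U_\eps$ in the balls of radius $9\rho$, $u_0$ outside the balls of radius $10\rho$, and $\Psi(x,U_\eps)$ in between. Then $d(\tilde u_\eps)\to0$. By Lemma \ref{lem:ell}(a), $\lambda_\eps(\tilde u_\eps)$ is bounded outside the balls of radius $9\rho$. In the transition region,
\[
\Delta\tilde u_\eps=D_y\Psi(x,U_\eps)\Delta U_\eps+\Gamma(x,U_\eps,\nabla U_\eps)
\]
with $\Gamma$ smooth. The first term is bounded and parallel to $\tilde u_\eps$, since $\Delta U_\eps$ is parallel to $U_\eps$. The same formula with $u_0$ in place of $U_\eps$ shows that $\Gamma(x,u_0,\nabla u_0)$ is parallel to $u_0$. So the component $\tau_\eps$ of $\Delta\tilde u_\eps$ orthogonal to $\tilde u_\eps$ tends to $0$ uniformly. Outside the balls of radius $9\rho$ set
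\[
m_\eps=-\frac{\tilde u_\eps\cdot\Delta\tilde u_\eps}{|\tilde u_\eps|^2}-\lambda_\eps(\tilde u_\eps),\qquad M_\eps=m_\eps I-\frac{\tau_\eps\otimes\tilde u_\eps}{|\tilde u_\eps|^2},
\]
and extend both by zero. Then $\tilde u_\eps$ solves \eqref{pert} with $M=M_\eps=m_\eps I+o(1)$, and $m_\eps$ is uniformly bounded.

\medskip\noindent{\it Step 2: Continuation.}
For $s\in[0,1]$, let $(P_{\eps,s})$ be problem \eqref{pert} with $M=sM_\eps$ and trace $g$. There are $\eta,\eps_1\in(0,\eta_0)$ such that, for $0<\eps<\eps_1$ and $s\in[0,1]$:
\begin{enumerate}[(i)]
\item $u_0$ is the only $0$-configuration with trace $g$ and $d\le\eta$;
\item $(P_{\eps,s})$ has at most one solution $u$ with $d(u)\le\eta$;
\item at such a solution, $L_u-sM_\eps$ and $L_u-sm_\eps$ are injective on $H^1_0$.
\end{enumerate}
Indeed, if one of these failed along sequences $\eta_j,\eps_j\to0$, Proposition \ref{prop:lin} would give a non-zero element of $\K(u_0)$.

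By Lemma \ref{lem:cpt} and (i), the solutions in (ii) satisfy $d(u)\to0$ as $\eps\to0$, uniformly in $s$. After decreasing $\eps_1$, they satisfy $d(u)\le\eta/2$. Fix $\eps<\eps_1$ and consider the set of $s$ for which such a solution exists. It contains $1$. It is closed, by $|u|\le2$ and $W^{2,p}$ estimates with $p>N$. It is open, by (iii), the Fredholm alternative and the implicit function theorem. So it equals $[0,1]$, and we obtain a continuous path $u_{\eps,s}$ with $u_{\eps,1}=\tilde u_\eps$. Set $u_\eps=u_{\eps,0}$. This is a critical point, and $L_{u_\eps}$ has trivial kernel.

\medskip\noindent{\it Step 3: The energy neighborhood.}
By Lemmas \ref{lem:cpt} and \ref{lem:ell}(a), $u_\eps\to u_0$ and $e_\eps(u_\eps)\to e_0(u_0)$ locally uniformly in $\bar\Omega\setminus S(u_0)$. By \eqref{poh}, $\limsup_\eps\int_{B_r(a_i)}e_\eps(u_\eps)\le Cr^{N-2}$. Hence $u_\eps\to u_0$ in energy.

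Conversely, a sequence of critical points satisfying \eqref{nbhd} with $\eps,\delta_0\to0$ converges to $u_0$ in energy. By (F2) it eventually satisfies $d\le\eta$. So (ii) gives uniqueness in \eqref{nbhd} for suitable $\delta_0$ and $\eps_0$.

\medskip\noindent{\it Step 4: Upper bound for the index.}
By (ii), (iii) and the implicit function theorem, $u_\eps$ is continuous in $\eps$. So its Morse index is a constant $\kappa$ on $(0,\eps_1)$. By (iii), the self-adjoint operators $L_{u_{\eps,s}}-sm_\eps$ all have index $\kappa$. We work at $s=1$.

Let $q_\eps$ be the quadratic form of $L_{\tilde u_\eps}-m_\eps$. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in the balls $B_{8\rho}(a_i)$ and $\chi_2$ vanishes on the balls $B_{4\rho}(a_i)$. Then
\[
q_\eps(\varphi)=q_\eps(\chi_1\varphi)+q_\eps(\chi_2\varphi)-\int_\Omega(|\nabla\chi_1|^2+|\nabla\chi_2|^2)|\varphi|^2\ge-C\|\varphi\|_{L^2}^2 .
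\]
Here the first term is non-negative because $U_\eps$ is minimizing. For the second we used $W''\ge0$ and the bounds on $\lambda_\eps(\tilde u_\eps)$ and $m_\eps$.

Thus the $\kappa$ negative eigenvalues stay bounded as $\eps\to0$. Proposition \ref{prop:lin}(L) gives non-zero, $L^2$-orthogonal, admissible fields $w^1,\dots,w^\kappa$ which vanish on $\pa\Omega$ and satisfy $L_{u_0}w^i=\mu^iw^i$ with $\mu^i\le0$. Non-degeneracy forces $\mu^i<0$. Lemma \ref{lem:green}(b) then yields $\kappa\le\ind u_0$.

\medskip\noindent{\it Step 5: Lower bound for the index.}
Write $\varphi\in\T(u_0)$ as $X\cdot\nabla u_0+\zeta$, linearly in $\varphi$. Here $X\in C_c^\infty(\Omega,\R^N)$ is constant near each $a_i$, and $\zeta$ vanishes near each $a_i$. Let $\zeta_\eps$ be the component of $\zeta$ orthogonal to $u_\eps$. The second variation of $\F_\eps$ at $u_\eps$ in the direction $X\cdot\nabla u_\eps+\zeta_\eps$ is
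\[
-\int_\Omega\Big(\Delta X\cdot\nabla u_\eps+2\sum_i\pa_iX\cdot\nabla\pa_iu_\eps\Big)\cdot\big(X\cdot\nabla u_\eps+2\zeta_\eps\big)+\int_\Omega\big(|\nabla\zeta_\eps|^2-\lambda_\eps(u_\eps)|\zeta_\eps|^2\big).
\]
For $\eps=0$ this expression equals $\int_\Omega L_{u_0}\varphi\cdot\varphi$. The integrands vanish near $S(u_0)$. Elsewhere, $u_\eps\to u_0$ in $C^1$ and weakly in $H^2$, and $\lambda_\eps(u_\eps)\rightharpoonup|\nabla u_0|^2$. So the expression converges as $\eps\to0$. Applying this on a finite-dimensional negative subspace of $\T(u_0)$ gives $\ind u_0\le\kappa$.
\end{proof}

\section{Generic boundary data}\label{sec:gen}

In this section we prove Theorem \ref{thm:gen}. We use unique continuation \cite{Ar} in the following form. A Jacobi field, or the difference of two harmonic maps with finite singular sets in $\Omega$, vanishes identically if its Cauchy data on $\pa\Omega$ vanish.

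\begin{proof}[Proof of Theorem \ref{thm:gen}(i)]
Fix $g_0\in\X$ and $u_0\in\Hc(g_0)$, with $\rho$ and $D$ as in Section \ref{sec:lin}. Proposition \ref{prop:lin}(K) with $u_j=u_0$ shows that $\K(u_0)$ contains no infinite $L^2$-orthogonal sequence. So it has a finite basis $w^1,\dots,w^n$. By unique continuation, we may take the smooth tangent fields $\zeta^i=\pa_\nu w^i$ to be orthonormal in $L^2(\pa\Omega)$. For $g$ near $g_0$ and small $y\in\R^n$, put
\[
g_y=\Pi\Big(g+\sum_iy_i\zeta^i\Big),\qquad \xi(u)=\Big(\int_{\pa\Omega}\pa_\nu u\cdot\zeta^i\Big)_{i=1}^n .
\]
Note that $\xi$ is injective on $\K(u_0)$. Also, both the $C^2$ norm and the $L^\infty$ norm of $g_y-g_{y'}$ are comparable to $|y-y'|$.

Let $\U$ be the set of $0$-configurations $u$ with $d(u)\le\eta$ and $\dist_\X(u|_{\pa\Omega},g_0)\le\eta$. For $\dist_\X(g,g_0)\le\eta$, let $\U_g$ consist of those $u\in\U$ whose trace is $g_y$ for some $y=y(u)$ with $|y|\le\eta$.

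\medskip\noindent{\it Step 1: For small $\eta$, all such $g$ and all $u,v\in\U_g$,}
\begin{gather}
|y(u)-y(v)|+\|u-v\|_{C^1(\bar D)}\le C|\xi(u)-\xi(v)|,\label{lip}\\
\sigma(w'):=\Big(\int_{\pa\Omega}\pa_\nu w'\cdot\pa_{y_i}g_y\big|_{y=y(u)}\Big)_{i=1}^n\ne0\quad\text{for }w'\in\K(u)\setminus\{0\}.\label{trans}
\end{gather}
Suppose \eqref{lip} fails with $\eta_j\to0$ and $C_j\to\infty$. Proposition \ref{prop:lin}(D) gives an admissible Jacobi field $w\ne0$ of $u_0$ with $\xi(w)=0$ and with trace in the span of the $\zeta^i$. Green's formula, Lemma \ref{lem:green}(a), applied to $w$ and $w^i$ shows that this trace is orthogonal to each $\zeta^i$. So $w\in\K(u_0)$, and $\xi(w)=0$ gives $w=0$, a contradiction. If \eqref{trans} fails with $\eta_j\to0$, Proposition \ref{prop:lin}(K) again gives a non-zero $w\in\K(u_0)$ with $\xi(w)=0$.

\medskip\noindent{\it Step 2: The traces of the degenerate elements of $\U$ form a closed nowhere dense set.}
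Closedness follows from Lemma \ref{lem:cpt} and Proposition \ref{prop:lin}(K). If $n=0$, the set is empty by \eqref{trans}. Otherwise, fix $g$ as above. It suffices to show that the values $y(u)$, for degenerate $u\in\U_g$, form a null set in $\R^n$.

The set $Z=\xi(\U_g)$ is compact. By \eqref{lip}, $y(u)=Y(\xi(u))$ for a Lipschitz map $Y$, which we extend to $\R^n$. Let $u\in\U_g$ be degenerate, and suppose that $\xi(u)$ is a density point of $Z$ at which $Y$ is differentiable. Given a unit vector $e$, choose $u_j\in\U_g$ such that $\xi(u_j)\to\xi(u)$ with limiting direction $e$.

By \eqref{lip} and Proposition \ref{prop:lin}(D), $(u_j-u)/\gamma_j$ subconverges to an admissible Jacobi field $w\ne0$ of $u$. By \eqref{lip} and unique continuation, $\xi(w)\ne0$; after normalization $\xi(w)=e$. The trace of $w$ is then $\sum_i(DY\,e)_i\,\pa_{y_i}g_y$. Green's formula with a fixed $w'\in\K(u)\setminus\{0\}$ gives $DY\,e\cdot\sigma(w')=0$. Since $e$ is arbitrary, \eqref{trans} implies $\det DY(\xi(u))=0$.

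Almost every point of $Z$ is a density point and a point of differentiability. The area formula therefore proves the claim.

\medskip\noindent{\it Step 3: A countable cover.}
Fix a choice of $\rho$ and $\U$ for every $u_0\in\bigcup_g\Hc(g)$. Let $O$ be a finite union of balls with rational centers and radii, with $\bar O\subset\Omega$. Let $\Hc_O$ be the set of those $u_0$ for which $S(u_0)\subset O\subset\bigcup_iB_\rho(a_i)$. These countably many sets cover $\bigcup_g\Hc(g)$. Give $\Hc_O$ the separable metric induced by $C^1(\bar\Omega\setminus O)\times\X$. For $u_0\in\Hc_O$, the set $\U\cap\Hc_O$ is a neighborhood of $u_0$. By the Lindel\"of property, countably many sets $\U$ cover $\bigcup_g\Hc(g)$. Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(ii)]
Let $\mathcal G$ be the set of $g\in\X$ whose minimizing harmonic map is unique and non-degenerate. Recall that all minimizers belong to $\Hc(g)$, since $N\in\{3,4\}$.

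\medskip\noindent{\it Step 1: $\mathcal G$ is dense.}
For a smooth field $A$ of antisymmetric matrices on $\bar\Omega$ and a minimizer $u$, put
\[
\ell_A(u)=\frac d{ds}\Big|_{s=0}\F_0[e^{sA}u]=\int_{\pa\Omega}\pa_\nu u\cdot Au .
\]
Let $Z_{A,n}$ be the set of $g$ having two minimizers $u,v$ with $|\ell_A(u)-\ell_A(v)|\ge1/n$. It is closed by (F3).

Let $E(s)$ be the least energy for the trace $e^{sA}g$. If $u$ is a minimizer at $s_0$, then $E(s)\le\F_0[e^{(s-s_0)A}u]$, with equality at $s_0$. So $E$ is locally Lipschitz, and at a point of differentiability every minimizer has $\ell_A(u)=E'(s_0)$. Hence $Z_{A,n}$ has empty interior.

Let $A$ run through a countable dense family. If $g$ lies outside all the sets $Z_{A,n}$, any two minimizers have the same Cauchy data, so they coincide. By part (i) and Baire's theorem, $\mathcal G$ is dense.

\medskip\noindent{\it Step 2: $\mathcal G$ is open.}
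Let $g_j\to g\in\mathcal G$, and let $u_0$ be the minimizer for $g$. By (F3), all minimizers for $g_j$ converge to $u_0$ in $C^1(\bar D)$. So they are $0$-configurations for large $j$. If $g_j\notin\mathcal G$ for infinitely many $j$, case (D) or (K) of Proposition \ref{prop:lin} gives a non-zero element of $\K(u_0)$, which is impossible.

\medskip\noindent{\it Step 3: Conclusion.}
For $g\in\mathcal G$, all minimizers of $\F_\eps$ converge to $u_0$ in energy. So they satisfy \eqref{nbhd} for small $\eps$. By Theorem \ref{thm:main} the minimizer is unique. Its second variation is non-negative with trivial kernel, hence positive definite.
\end{proof}

\appendix
\section{Appendix}

\subsection{Estimates away from the defects}

Let $O\subset\R^N$ be bounded and open, $K\subset O$ compact and $\Lambda\ge1$. We work in $O\cap\Omega$; for interior estimates take $\Omega=\R^N$. Part (a) below is classical, see \cite{BBH93,INSZ}. Terms containing $\eps^{-2}$ are omitted when $\eps=0$.

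\begin{lemma}\label{lem:ell}
Let $u,v$ solve $-\Delta u=\lambda_\eps(u)u+Mu$ in $O\cap\Omega$, with $\frac12\le|u|,|v|\le2$ and $|\nabla u|+|\nabla v|+|M|\le\Lambda$. Assume that their traces on $O\cap\pa\Omega$ have unit length and $C^2$ norm at most $\Lambda$. For small $\eps\ge0$ the following hold on $K\cap\bar\Omega$, with $C$ depending only on $O,K,\Omega,\Lambda,W$.
\begin{enumerate}[(a)]
\item $\eps^{-2}|1-|u|^2|+|\Delta u|+\|u\|_{C^{1,1/2}}\le C$.
\item Suppose that $|\bar u|\ge\frac12$, $L_{u,v}w=F$, and $\bar u\cdot w=0$ on $O\cap\pa\Omega$. Then
\[
\eps^{-2}|\bar u\cdot w|+|\Delta w|+\|w\|_{C^{1,1/2}}\le CP,\qquad P:=\|w\|_\infty+\|F\|_\infty+\|w\|_{C^2(O\cap\pa\Omega)} .
\]
\item Consider sequences as above with $\eps_j\to0$, $u_j,v_j\to u$ and $M_j=m_jI+o(1)$. Then $u$ is harmonic and $\lambda_{\eps_j}(u_j)+m_j\rightharpoonup|\nabla u|^2$ weakly-$*$. Let $w_j$ be as in (b), with $P_j$ bounded and $F_j=(m_j+\mu)w_j+o(1)$. Then a subsequence converges in $C^1$ to a tangent field $w$ with $L_uw=\mu w$.
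\end{enumerate}
\end{lemma}

\begin{proof}
For $\eps=0$, (a) and (b) are standard linear estimates. Let $\eps>0$. Suppose that $-\Delta\sigma+\eps^{-2}\alpha\sigma=\phi$ in $\Omega\cap B_r(x)$, with $\alpha\ge\alpha_0>0$ and $\sigma=0$ on $\pa\Omega\cap B_r(x)$. Comparison with a barrier $r^{-2}|y-x|^2\sup|\sigma|+\text{const}$ gives
\begin{equation}\label{bar}
\alpha_0\,\eps^{-2}|\sigma(x)|\le\sup|\phi|+2Nr^{-2}\sup|\sigma| .
\end{equation}

(a) The function $t=1-|u|^2$ solves $-\Delta t+2\eps^{-2}|u|^2W'(t)=2|\nabla u|^2-2u\cdot Mu$. Apply \eqref{bar}, using $W'(t)/t\ge c$, and then $W^{2,p}$ estimates.

(b) Shrink $O$ so that (a) holds throughout; then $b\ge W''(0)/2$. For $\sigma=\bar u\cdot w$ we have
\[
-\Delta\sigma+2\eps^{-2}b|\bar u|^2\sigma=\bar\lambda\sigma+\bar u\cdot F-\Delta\bar u\cdot w-2\nabla\bar u:\nabla w .
\]
Let $r(x)=\min\{\frac12\dist(x,\pa O),r_0\}$ with $r_0$ small. By \eqref{bar} and the equation for $w$,
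\[
\eps^{-2}|\sigma(x)|+|\Delta w(x)|\le C\Big(\sup_{\Omega\cap B_{r(x)}(x)}|\nabla w|+r(x)^{-2}P\Big).
\]
For $s\le r(x)$, scaled elliptic estimates give $|\nabla w(x)|\le C(s\sup_{\Omega\cap B_s(x)}|\Delta w|+P/s)$. Taking $s=\vartheta r(x)$, we get $\sup r|\nabla w|\le C\vartheta\sup r|\nabla w|+C_\vartheta P$. For small $\vartheta$ the first term is absorbed, and (b) follows.

(c) By (a), $|u|=1$, and any weak-$*$ limit $\lambda$ of $\lambda_{\eps_j}(u_j)+m_j$ satisfies $-\Delta u=\lambda u$. So $\lambda=|\nabla u|^2$, and the same holds for $v_j$. By (b), $w_j$ subconverges to a tangent field $w$, and the coefficient of $\bar u_j$ in $L_{u_j,v_j}w_j$ is bounded. Hence $-\Delta w-|\nabla u|^2w-\mu w$ is parallel to $u$. This is the claim, because $L_uw$ is the tangential part of $-\Delta w-|\nabla u|^2w$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\eps_j\to0$ and let $\eps_j$-solutions converge in energy to $u$. Then they converge in $C^1_{\rm loc}$ on any open set where $u$ is smooth.
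\end{lemma}

\begin{proof}
This is the small energy estimate of \cite{Sch,CS}, combined with \cite{Ev} when $\eps_j=0$. We check that it applies to our potential. For $\eps>0$, $e=e_\eps(u)$ and $\lambda=\lambda_\eps(u)$,
\[
\Delta e=|\nabla^2u|^2+\lambda^2|u|^2-2\lambda|\nabla u|^2+\eps^{-2}W''(1-|u|^2)\,|\nabla|u|^2|^2\ge-Ce^2 .
\]
Here we use Young's inequality where $|u|\ge\frac12$, and $|\lambda|\le C\eps^{-2}\le Ce$ elsewhere. This inequality and the monotonicity of $r^{2-N}\int_{B_r}e$ are the two inputs of the cited estimate: if $r^{2-N}\int_{B_r}e$ is small, then $e\le Cr^{-2}$ in $B_{r/2}$. The energy densities converge in $L^1$, so they are locally bounded where $u$ is smooth. Lemma \ref{lem:ell}(a) concludes the proof.
\end{proof}

\subsection{Jacobi fields}

\begin{lemma}\label{lem:green}
Let $u$ be a $0$-configuration with singular set $S$.
\begin{enumerate}[(a)]
\item The fields $\pa_iu$ satisfy \eqref{adm2}. If $w,w'$ are admissible and $|L_uw|+|L_uw'|\le C/\dist(\cdot,S)$, then
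\[
\int_\Omega(L_uw\cdot w'-w\cdot L_uw')=\int_{\pa\Omega}(w\cdot\pa_\nu w'-\pa_\nu w\cdot w').
\]
\item Let $w^1,\dots,w^\kappa$ be non-zero, $L^2$-orthogonal admissible fields which vanish on $\pa\Omega$ and satisfy $L_uw^i=\mu^iw^i$ with $\mu^i<0$. Then $\ind u\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $a\in S$, write $\{w,w'\}_r=\int_{\pa B_r(a)}(w\cdot\pa_\nu w'-\pa_\nu w\cdot w')$. By \eqref{flux} and $\operatorname{div}T=0$,
\[
\{\pa_iu,\pa_lu\}_r=\int_{\pa B_r(a)}\sum_j\nu_j\pa_iT_{lj}=\int_{\pa B_r(a)}\sum_j(\nu_j\pa_i-\nu_i\pa_j)T_{lj}=0 .
\]
Write $w=c\cdot\nabla u+z$ and $w'=c'\cdot\nabla u+z'$ near $a$. Scaled interior estimates give $|\nabla z|+|\nabla z'|\le C|x-a|^{-5/4}$. Therefore
\[
\{w,w'\}_r=\{w,c'\cdot\nabla u\}_r+\{c\cdot\nabla u,w'\}_r+\{z,z'\}_r=o(1)+O(r^{N-5/2}).
\]
Integration by parts outside small balls proves the formula.

(b) Let $z^i$ be the remainder of $w^i$ in \eqref{adm1}. Let $\psi_r$ be a standard cut-off function, equal to $1$ within distance $r$ of $S$ and supported within distance $2r$. Then $\varphi^i=w^i-\psi_rz^i$ belongs to $\T(u)$, and $|L_u\varphi^i|\le Cr^{-9/4}$ on the support of $\psi_r$. By (a),
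\[
\int_\Omega L_u\varphi^i\cdot\varphi^j=\int_\Omega\varphi^i\cdot L_uw^j+O(r^{N-5/2})\longrightarrow\mu^j\int_\Omega w^i\cdot w^j\quad\text{as }r\to0 .
\]
The limit matrix is negative definite.
\end{proof}

\begin{lemma}\label{lem:h}
\begin{enumerate}[(a)]
\item A Jacobi field $z$ of $h$ on $\R^N\setminus\{0\}$ with $|z|\le C|x|^{-1/4}$ vanishes.
\item The map $h$ is non-degenerate in $B_1$.
\item Let $\phi:\Sp\to\Sp$ be harmonic, with $\int_{\Sp}|\nabla\phi|^2\theta\,d\theta=0$. If $\phi$ is sufficiently close to $O(N)$ in $C^1$, then $\phi\in O(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_h=-\pa_r^2-\frac{N-1}r\pa_r+r^{-2}J$. Here $J=\Delta_{\rm Hodge}-2(N-2)$ is the Jacobi operator of the identity of $\Sp$, see \cite{Sm}. It has the eigenvalue $3-N$ on the fields $c^\top=c-(c\cdot\theta)\theta$ and the eigenvalue $0$ on Killing fields. It is positive on the orthogonal complement of these.

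Expand a Jacobi field in eigenfields of $J$. The coefficient for the eigenvalue $\lambda$ solves an Euler equation whose exponents satisfy $\alpha(\alpha+N-2)=\lambda$. These exponents are $-1$ and $3-N$ for the fields $c^\top$, and $0$ and $2-N$ for Killing fields. For $\lambda>0$, one is positive and the other is less than $2-N$. None equals $-1/4$, which proves (a).

For (b), let $w=c\cdot\nabla h+z\in\K(h)$, and note that $c\cdot\nabla h=c^\top/r$. By \eqref{adm1}, each coefficient of $z$ is a multiple of a single power $r^\alpha$ with $\alpha\ge0$. Also $z=-c^\top$ on $\pa B_1$. If $N\ge4$, this forces $c=0$ and $z=0$. If $N=3$, it forces $z=-c^\top$. The integral in \eqref{adm2} then equals $\int_{\mathbb S^2}c^\top\cdot e_l^\top=\frac{8\pi}3c_l$, so $c=0$.

For (c) with $N=3$, $\phi$ is a conformal or anticonformal diffeomorphism, and the balancing condition makes it an isometry \cite{BCL}. Let $N\ge4$, and suppose that harmonic maps $\phi_j\notin O(N)$ approach $O(N)$ in $C^1$. After rotations, the identity is the $L^2$-closest isometry to $\phi_j$. By elliptic estimates, $(\phi_j-{\rm id})/\|\phi_j-{\rm id}\|_\infty$ subconverges to a non-zero element of $\ker J$ orthogonal to the Killing fields. There is no such element.
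\end{proof}

\end{document}
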